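\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\Psidel}{\Psi(-\Delta)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[An elementary proof of Hopf's lemma]
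{An elementary proof of Hopf's lemma for Bernstein functions of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and L\H{o}rinczi showed that a positive viscosity super-solution of
$-\Psidel u+cu=0$ in a $C^{1,1}$ domain is bounded below by a multiple of
$\Psi(\delta^{-2})^{-1/2}$, where $\delta$ is the distance to the boundary. We give a
short, self-contained proof. The boundary rate is obtained by applying a dilation
inequality to the mollified torsion function of a ball, without fluctuation theory,
half-space solutions, Harnack inequalities or regularity estimates. The weak scaling
assumptions on $\Psi$ turn out to be unnecessary. As an application we recover the lower
bound on mean exit times on which the original proof was based.
\end{abstract}

\maketitle

\section{\bf Introduction}

Hopf's lemma states that a positive superharmonic function in a smooth domain cannot
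vanish at the boundary faster than linearly. For a non-local operator the rate depends on
the operator, and finding it is the main part of the problem. In the case of
$(-\Delta)^{\alpha/2}$ it is the power $\alpha/2$ of the distance to the boundary
\cite{FJ15,GS16}, as can be read off from the explicit torsion function of a ball. For a
general Bernstein function of the Laplacian $\Psidel$ there is no such formula.

Throughout the paper $\cD\subset\Rd$ is a bounded $C^{1,1}$ domain, $c:\cD\to\RR$ is a
bounded function, and the equation under study is
\begin{equation}\label{eq}
-\Psidel u+c\,u=0\quad\text{in }\cD.
\end{equation}
Put
\[
\delta_\cD(x)=\dist(x,\partial\cD),\qquad \phi(r)=\Psi(r^{-2})^{-1/2}.
\]
Biswas and L\H{o}rinczi \cite[Th.~3.3]{BL} proved that a non-negative, bounded, continuous
viscosity super-solution $u\not\equiv0$ of \eqref{eq} is positive in $\cD$. They also
proved that $u\ge\eta\,\phi(\delta_\cD)$ in $\cD$ for some $\eta>0$, provided that $\Psi$
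has weak lower and upper scaling at infinity with exponents in $(0,1)$. Our goal is to
prove this theorem from first principles.

The argument in \cite{BL} compares $u$ with a small multiple of the mean exit time of
subordinate Brownian motion from $\cD$, using viscosity theory from \cite{CS09,KKLL}. The
rate is then imported from the exit time estimates of Bogdan, Grzywny and Ryznar
\cite{BGR15}, and this is where the difficulty lies. One introduces the renewal function
$V$ of the ladder-height process, and needs its harmonicity on a half-line, the relation
$V\asymp\phi$, a Harnack-type property of $V'$, and an estimate of the generator on $V$
composed with the distance to a sphere.

Later work has treated other classes of operators. Klimsiak and Komorowski \cite{KK} cover
very general L\'evy-type operators, with a lower bound which is in general not explicit.
Ros-Oton and Weidner \cite{RW} find the boundary rate for kernels comparable with that of
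a fractional Laplacian, through a free boundary problem and Harnack inequalities. Grube
and Ros-Oton \cite{GR} prove Hopf's lemma for all symmetric L\'evy operators with symbol
comparable to $|\xi|^{2s}$, in domains rougher than ours. Their rate again comes from
probabilistic exit time estimates, in dimension one.

Here we obtain the rate from the fact that $\Psi$ is increasing, which gives an inequality
of Pohozaev type for smooth functions. We apply it to the torsion function of a ball,
mollified at scale $r$. It bounds a fixed positive number by an integral over a boundary
layer of width $2r$. If $m$ is the size of the torsion function near this layer, then the
integrand is a product of two factors, at most $Cm/r$ and $Cm\Psi(r^{-2})$. Hence
$m^2\Psi(r^{-2})$ is bounded below, which explains the square root in $\phi$.

The idea of drawing boundary non-degeneracy from a Pohozaev identity is not new. For the
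fractional Laplacian the identity is due to Ros-Oton and Serra \cite{RS}, and Fall,
Feulefack, Temgoua and Weth \cite{FFTW} used it as a substitute for Hopf's lemma for
sign-changing radial solutions; see also \cite{DFW}. That identity, however, presupposes
the boundary rate and the regularity of the corresponding quotient. What we add is that,
after mollification, the inequality alone produces the rate.

Section~2 contains the definitions and two elementary inequalities. The boundary layer
estimate is Theorem~\ref{Tlayer}, and Hopf's lemma is Theorem~\ref{Thopf}, in which no
scaling condition is assumed. The exit time bound follows in Corollary~\ref{Cexit}. None of
the results quoted above is used in the proofs.

\section{\bf Bernstein functions of the Laplacian}

\subsection{The operator and its energy form}
As in \cite{BL}, $\Psi$ is a non-zero Bernstein function without constant or linear term,
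that is,
\[
\Psi(s)=\int_{(0,\infty)}(1-e^{-ts})\,\mathfrak m(\D t),\quad s\ge 0,
\]
where $\mathfrak m\neq0$ is a Borel measure with
$\int(1\wedge t)\,\mathfrak m(\D t)<\infty$. Since $\Psi$ is increasing and concave with
$\Psi(0)=0$, the function $\phi$ is increasing and $\phi(r/2)\ge\phi(r)/2$. The jump kernel
\[
j(r)=\int_{(0,\infty)}(4\pi t)^{-d/2}e^{-r^2/(4t)}\,\mathfrak m(\D t),\quad r>0,
\]
is positive and decreasing, and $\int(1\wedge|z|^2)j(|z|)\,\D z<\infty$. For a bounded
Borel function $f$ which is $C^2$ near $x$, let
\[
\Psidel f(x)=\frac12\int_\Rd\big(2f(x)-f(x+z)-f(x-z)\big)\,j(|z|)\,\D z .
\]
If $f\in\Cc(\Rd)$, then by Fubini's theorem
\begin{equation}\label{subord}
\Psidel f=\int_{(0,\infty)}(f-e^{t\Delta}f)\,\mathfrak m(\D t),
\end{equation}
and the (unitary) Fourier transform of this function is $\Psi(|\xi|^2)\hat f(\xi)$.

To absorb the coefficient $c$ we work with
\[
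A=\Psidel+\kappa,\qquad \kappa=1+\sup_\cD|c|.
\]
This operator commutes with the isometries of $\Rd$. For $f\in\Cc(\Rd)$ we have
\begin{align}
f\ge0,\ f(x)=0\quad&\Longrightarrow\quad Af(x)=-\int_\Rd f(y)\,j(|x-y|)\,\D y,
\label{zero}\\
Af\le1\text{ in }\Rd\quad&\Longrightarrow\quad f\le1\text{ in }\Rd.\label{max}
\end{align}
The first is the definition, and the second holds because $Af\ge\kappa f$ at a global
maximum of $f$.

By Plancherel's theorem and $\Psi(|\xi|^2)=\int(1-\cos(\xi\cdot z))j(|z|)\,\D z$, the energy
of a real function $f\in L^2(\Rd)$ can be written in two ways:
\begin{equation}\label{form}
\cE(f,f)=\int\big(\Psi(|\xi|^2)+\kappa\big)|\hat f(\xi)|^2\,\D\xi
=\frac12\iint\big(f(x)-f(y)\big)^2j(|x-y|)\,\D x\,\D y+\kappa\norm{f}_2^2 .
\end{equation}
By the first expression, the functions of finite energy form a Hilbert space $(\cH,\cE)$,
in which $H^1(\Rd)$ is continuously embedded, and $\cE(f,\zeta)=\int fA\zeta\,\D x$ for
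$f\in\cH$, $\zeta\in\Cc(\Rd)$. By the second, $\cE(f^+,f^+)\le\cE(f,f)$.

\subsection{Two elementary inequalities}
We write $B_r(x)$ for open balls, and $B_r=B_r(0)$. Fix a radial function
$\rho\in\Cc(B_1)$ with $\rho\ge0$, $\rho(0)>0$ and $\int\rho\,\D x=1$, and let
$\rho_r(x)=r^{-d}\rho(x/r)$. The letter $C$ stands for positive constants which may depend
on $d,\Psi,\kappa,\rho$, but never on $r$. Both inequalities below are standard; the second
is the virial, or Pohozaev, inequality.

\begin{lemma}
For $0<r\le1$ and every real $w\in\Cc(\Rd)$,
\begin{gather}
\norm{A\rho_r}_1\le C\,\Psi(r^{-2}),\label{moll}\\
\int_\Rd Aw\,\Big(x\cdot\nabla w+\frac d2\,w\Big)\,\D x\ge0.\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
We have
$\norm{\rho_r-e^{t\Delta}\rho_r}_1\le\min\{2,\,t\norm{\Delta\rho_r}_1\}\le C(1-e^{-t/r^2})$.
Inserting this in \eqref{subord} and using $\kappa\le\kappa\Psi(r^{-2})/\Psi(1)$ gives
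\eqref{moll}.

Next let $w_\lambda(x)=\lambda^{d/2}w(\lambda x)$, $\lambda>0$. Since $\Psi$ is increasing,
\[
\cE(w_\lambda,w_\lambda)=\int\big(\Psi(\lambda^2|\xi|^2)+\kappa\big)|\hat w(\xi)|^2\,\D\xi
\]
is non-decreasing in $\lambda$. The map $\lambda\mapsto w_\lambda$ is differentiable in
$H^1(\Rd)$, hence in $\cH$, with derivative $x\cdot\nabla w+\frac d2w$ at $\lambda=1$. Thus
$\cE(w,\,x\cdot\nabla w+\frac d2w)\ge0$, which is \eqref{virial}.
\end{proof}

\section{\bf Boundary layer estimate and Hopf's lemma}

\subsection{The torsion function of a ball}
Fix $R\in(0,1]$. We first construct the solution of $Av=1$ in $B_R$, $v=0$ in $B_R^c$.
We use the familiar variational formulation of an obstacle problem, since it shows at once
that $v$ is a sub-solution in the whole space.

\begin{lemma}\label{Ltorsion}
There is a measurable function $v:\Rd\to[0,1]$, vanishing outside $B_R$, such that for all
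$0<r<R$
\begin{equation}\label{torsion}
A(v*\rho_r)(x)\le1\quad\text{for }x\in\Rd,\qquad\text{with equality for }|x|\le R-r.
\end{equation}
In particular, $\int v\,\D x>0$.
\end{lemma}

\begin{proof}
By the projection theorem, $J(f)=\frac12\cE(f,f)-\int_{B_R}f\,\D x$ has a unique minimizer
$v$ on the closed convex set
\[
\cK=\{f\in\cH:\ f\le0\text{ a.e.\ in }B_R^c\}.
\]
Since $v^+\in\cK$ and $J(v^+)\le J(v)$, we have $v=v^+$. Thus $v\ge0$, and $v=0$ in $B_R^c$.
Let $\zeta=\rho_r(x-\cdot)$. Then $v-t\zeta\in\cK$ for all $t\ge0$, and differentiating
$J(v-t\zeta)$ at $t=0$ yields
\[
A(v*\rho_r)(x)=\int vA\zeta\,\D y=\cE(v,\zeta)\le\int_{B_R}\zeta\,\D y\le1 .
\]
If $|x|\le R-r$, then $\zeta$ is supported in $B_R$ and negative $t$ are allowed too, so
both inequalities are equalities. Finally, $v*\rho_r\le1$ by \eqref{max}, and letting
$r\to0$ gives $v\le1$ a.e.
\end{proof}

The following estimate is the core of the paper.

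\begin{theorem}[\textbf{Boundary layer estimate}]\label{Tlayer}
There is $\gamma>0$ such that the function $v$ of Lemma~\ref{Ltorsion} satisfies
\[
\esssup_{|x|>R-2r}v(x)\ \ge\ \gamma\,\phi(r),\qquad 0<r<R/2 .
\]
\end{theorem}

\begin{proof}
Denote the left-hand side by $m$, and let
\[
w=v*\rho_r,\qquad g=1-Aw,\qquad S=\{x:\ R-r<|x|<R+r\}.
\]
Then $0\le w\in\Cc(B_{R+r})$. By \eqref{torsion}, $g\ge0$ in $\Rd$ and $g(x)=0$ for
$|x|\le R-r$.

\medskip
\noindent
\emph{Step 1: Reduction to the layer.} Substitute $Aw=1-g$ in \eqref{virial}. Since
$\int x\cdot\nabla w\,\D x=-d\int w\,\D x$, we get
\[
0\le-\frac d2\int w\,\D x-\int g\,x\cdot\nabla w\,\D x-\frac d2\int gw\,\D x .
\]
Here $gw\ge0$, the product $g\nabla w$ vanishes outside $S$, and $\int w\,\D x=\int v\,\D x$.
As $|x|\le2$ on $S$, it follows that
\begin{equation}\label{layer}
\frac d4\int v\,\D x\le\int_S g\,|\nabla w|\,\D x .
\end{equation}

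\medskip
\noindent
\emph{Step 2: Bounds in the layer.} Split $w=w_0+w_1$, where
\[
w_0=\big(v\mathbf 1_{\{|x|\le R-2r\}}\big)*\rho_r,\qquad
w_1=\big(v\mathbf 1_{\{|x|>R-2r\}}\big)*\rho_r .
\]
By the definition of $m$ and \eqref{moll},
\[
\norm{\nabla w_1}_\infty\le m\norm{\nabla\rho_r}_1\le\frac{Cm}{r},\qquad
\norm{Aw_1}_\infty\le m\norm{A\rho_r}_1\le Cm\,\Psi(r^{-2}).
\]
The function $w_0$ is non-negative and supported in $B_{R-r}$. In particular,
$|\nabla w|=|\nabla w_1|\le Cm/r$ on $S$.

To bound $g$ at $x\in S$, let $x'=(R-r)x/|x|$ be the projection of $x$ onto the closed ball
$\overline{B_{R-r}}$. Then $|x'-y|\le|x-y|$ for every $y\in B_{R-r}$. Since
$w_0(x)=w_0(x')=0$ and $j$ is decreasing, \eqref{zero} gives $Aw_0(x')\le Aw_0(x)$. Also,
$Aw(x')=1$ by \eqref{torsion}. Therefore
\[
g(x)=Aw(x')-Aw(x)\le Aw_1(x')-Aw_1(x)\le Cm\,\Psi(r^{-2}).
\]

Inserting these two bounds and $|S|\le Cr$ in \eqref{layer}, we arrive at
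\[
\int v\,\D x\le C\,m^2\,\Psi(r^{-2}).
\]
The left-hand side is positive and independent of $r$, which proves the theorem.
\end{proof}

\subsection{Hopf's lemma for viscosity super-solutions}
Our barriers will be taken from the class of smooth functions
\[
\cW=\{w\in\Cc(\cD):\ w\ge0\text{ and }Aw\le1\text{ in }\Rd\}.
\]
Moving the ball around in $\cD$ turns Theorem~\ref{Tlayer} into the following statement.

\begin{lemma}\label{Lbarrier}
There is $\theta>0$ such that for every $x\in\cD$ some $w\in\cW$ satisfies
$w(x)\ge\theta\,\phi(\delta_\cD(x))$.
\end{lemma}

\begin{proof}
As $\cD$ is bounded and $C^{1,1}$, we can fix $R\in(0,1]$ so that every boundary point has
a tangent ball of radius $2R$ contained in $\cD$. Take $v$ and $\gamma$ for this $R$, and
write $\delta=\delta_\cD(x)$.

If $\delta\ge R$, take $w=\rho_R(\cdot-x)/\norm{A\rho_R}_\infty\in\cW$. This suffices, since
$w(x)$ is a positive number independent of $x$, while $\phi(\delta)\le\phi(\diam\cD)$.

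Let now $\delta<R$. The tangent ball $B_{2R}(z)\subset\cD$ at a boundary point nearest to
$x$ satisfies $|x-z|=2R-\delta$. Recall that $v*\rho_\varepsilon\to v$ a.e.\ as
$\varepsilon\to0$. Hence Theorem~\ref{Tlayer}, with $r=\delta/2$, provides a point $y$ such
that $R-\delta<|y|<R$ and
\[
(v*\rho_\varepsilon)(y)\ge\frac\gamma2\,\phi(\delta/2)\ge\frac\gamma4\,\phi(\delta)
\quad\text{for all small }\varepsilon>0 .
\]
Let $z'$ be the point of the segment $[z,x]$ with $|x-z'|=|y|$. Then
$|z-z'|=2R-\delta-|y|<R$, so $B_{R+\varepsilon}(z')\subset B_{2R}(z)\subset\cD$ for small
$\varepsilon$. Choose an isometry $T$ of $\Rd$ with $Tz'=0$ and $Tx=y$. For small
$\varepsilon$ the function $w=(v*\rho_\varepsilon)\circ T$ belongs to $\cW$ by
\eqref{torsion}, and $w(x)\ge\frac\gamma4\phi(\delta)$.
\end{proof}

We use the same notion of super-solution as \cite{BL}.

\begin{definition}
A lower semi-continuous function $u:\Rd\to\RR$ is a \emph{viscosity super-solution} of
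\eqref{eq} if $-\Psidel\varphi(x)+c(x)u(x)\le0$ whenever $x\in\cD$ and $\varphi$ is a
bounded Borel function, $C^2$ near $x$, with $\varphi(x)=u(x)$ and $\varphi<u$ in
$\Rd\setminus\{x\}$.
\end{definition}

If $u$ is a non-negative super-solution and $\varphi$ is smooth and bounded, then
\begin{equation}\label{test}
x\in\cD,\quad \varphi(x)=u(x),\quad\varphi\le u\text{ in }\Rd
\qquad\Longrightarrow\qquad A\varphi(x)\ge0 .
\end{equation}
Indeed, testing with $\varphi-\varepsilon(1\wedge|\cdot-x|^2)$ and letting
$\varepsilon\downarrow0$ gives $A\varphi(x)\ge(\kappa+c(x))u(x)\ge0$.

It remains to place a fixed multiple of every $w\in\cW$ below $u$. As in the proof of
\cite[Th.~3.3]{BL} (see also \cite{GS16}), this is done by exploiting the jumps into a set
on which $u$ is positive. Since our barriers are smooth, \eqref{test} is all the viscosity
theory we need.

\begin{theorem}[\textbf{Hopf's lemma}]\label{Thopf}
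Let $u\ge0$ be a viscosity super-solution of \eqref{eq}. Then either $u=0$ in $\Rd$, or
there is $\eta>0$ such that
\[
u(x)\ge\eta\,\phi(\delta_\cD(x))>0\quad\text{for all }x\in\cD .
\]
\end{theorem}

\begin{proof}
Suppose that $u\not\equiv0$. By lower semi-continuity there are $a_0>0$ and
$\beta\in\Cc(\Rd)$, $\beta\not\equiv0$, with $0\le\beta\le(u-a_0)^+$. Let
$\ell=\diam(\cD\cup\supp\beta)$, and fix
\[
0<a<\min\Big\{a_0,\ j(\ell)\int\beta\,\D y\Big\}.
\]
We claim that $u\ge aw$ for every $w\in\cW$. By Lemma~\ref{Lbarrier}, this proves the
theorem with $\eta=a\theta$.

If the claim fails for some $w\in\cW$, then the upper semi-continuous function $aw-u$ attains
a positive global maximum $\mu$ at a point $x_0\in\supp w\subset\cD$. By \eqref{max} we have
$w\le1$. Thus $u(x_0)<a<a_0$, and so $\beta(x_0)=0$. Consider
\[
\varphi=aw-\mu+\beta ,
\]
which satisfies $\varphi(x_0)=u(x_0)$. Where $\beta=0$ we have $\varphi\le u$ by the
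definition of $\mu$, and where $\beta>0$ we have $\varphi\le a_0+\beta\le u$. Hence
\eqref{test} and \eqref{zero} give
\[
0\le A\varphi(x_0)=a\,Aw(x_0)-\kappa\mu-\int\beta(y)\,j(|x_0-y|)\,\D y
\le a-j(\ell)\int\beta\,\D y<0,
\]
a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{Thopf} contains both assertions of \cite[Th.~3.3]{BL}, the strong maximum
principle and the boundary estimate. It does not require $u$ to be bounded or continuous,
and it dispenses with the scaling conditions of \cite[Assumption~2.1]{BL}. For instance, it
applies to $\Psi(s)=\log(1+s)$, for which $\phi(r)\asymp|\log r|^{-1/2}$ as $r\to0$.
\end{remark}

\section{\bf An application to mean exit times}

Let $(X_t)_{t\ge0}$ be the subordinate Brownian motion generated by $-\Psidel$, and let
$\tau_\cD$ be its first exit time from $\cD$. The bound below is the main input of the
proof in \cite{BL}. In \cite[Th.~4.6]{BGR15} it is obtained for a wider class of processes,
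under conditions which include the Harnack-type hypothesis on $V'$. For the present
processes it follows from Lemma~\ref{Lbarrier}, with no such hypothesis.

\begin{corollary}\label{Cexit}
With $\theta$ as in Lemma~\ref{Lbarrier}, we have
$\mathbb E^x[\tau_\cD]\ge\theta\,\phi(\delta_\cD(x))$ for all $x\in\cD$.
\end{corollary}

\begin{proof}
We may assume that $\mathbb E^x[\tau_\cD]<\infty$. For $w\in\cW$ we have
$w(X_{\tau_\cD})=0$ and $\Psidel w\le Aw\le1$, so by Dynkin's formula
\[
w(x)=\mathbb E^x\Big[\int_0^{\tau_\cD}\Psidel w(X_t)\,\D t\Big]\le\mathbb E^x[\tau_\cD].
\]
Now choose $w$ as in Lemma~\ref{Lbarrier}.
\end{proof}

\begin{remark}
When $\Psi$ is unbounded and $\cD$ is a ball, the reverse inequality holds up to a constant
\cite[Lem.~2.3, Prop.~2.4]{BGR15}. Thus the rate $\phi$ in Corollary~\ref{Cexit} is optimal.
\end{remark}

\end{document}
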